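\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ka}{\kappa}
\newcommand{\sd}{\mathsf d}
\newcommand{\hb}{\mathsf b}
\newcommand{\cB}{\mathsf B}
\newcommand{\ii}{\imath_\Delta}
\newcommand{\qn}[1]{[#1]_\kappa}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Periodic cyclic homology without harmonic decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Schedler showed that the periodic cyclic homology of an
algebra is computed by its noncommutative differential forms with the
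equivariant differential $\sd+t\,\ii$. We give a short, self-contained
proof. Two explicit chain maps, both polynomial in the Karoubi
operator, connect this complex with that of Connes, and a direct
computation on cycles shows that they are mutually inverse on homology.
No decomposition of the space of forms and no acyclicity statement is
used. We also give a short proof of the companion theorem on Hochschild
homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground ring $\kk$ is an arbitrary commutative $\Q$-algebra, for
example a field of characteristic zero, and tensor products are taken
over $\kk$. The letter $A$ denotes a unital associative $\kk$-algebra.
The unit map $\kk\to A$ need not be split.

\subsection{Two complexes of differential forms}
Periodic cyclic homology is a noncommutative substitute for de Rham
cohomology. It is defined by means of the Hochschild differential $\hb$
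and the Connes differential $\cB$ on noncommutative forms. These forms
also carry a de Rham differential $\sd$, which does not anticommute
with $\hb$. It does anticommute with an operator $\ii$, introduced in
\cite{CBEG}, which is contraction with a distinguished double
derivation. The main theorem of Ginzburg and Schedler
\cite[Theorem 4.3.2]{GS1} says that the pair $(\sd,\ii)$ gives the same
periodic homology as the pair $(\cB,\hb)$.

Our proof starts from the identity $\hb\sd+\sd\hb=1-\ka$, where $\ka$
is the Karoubi operator. On the cycles of either complex, one of the
two terms on the left vanishes and the other produces boundaries. It
follows that a polynomial in $\ka$ with value $1$ at $\ka=1$ moves each
cycle within its homology class, \emph{even if the polynomial varies
with the degree of the form}. It then suffices to write down chain maps
in both directions whose composites are of this kind.

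\subsection{Earlier work}
The theorem grew out of Ginzburg's preprint \cite{Gi}. The proof in
\cite[\S\S5.3--5.4]{GS1}, and its extension to other cyclic theories in
\cite{GS2}, rest on the harmonic decomposition
$\Ker(1-\ka)^2\oplus\operatorname{Im}(1-\ka)^2$ of Cuntz and Quillen
\cite{CQ2}. One constructs this decomposition, determines $\cB$ and
$\ii$ on each summand, proves that the second summand is acyclic both
for $\hb$ and for $\sd$, and rescales the first summand by factorials.
Here the first three steps disappear, and the factorials become
$q$-factorials at $q=\ka$. What we keep is the list of elementary
identities in Lemma \ref{ident}. These are due to Karoubi \cite{Ka},
to Cuntz and Quillen \cite{CQ2} and, where $\ii$ is involved, to
Ginzburg and Schedler. We prove all of them.

Kr\"ahmer and Madden \cite{KM} study modifications of $\sd$ by
degree-dependent polynomials in $\ka$, using a generalized harmonic
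decomposition. Yeung \cite{Y} and Tsygan \cite{Ts} compare the larger
\emph{extended} de Rham complex with cyclic homology; the latter paper
reproves the comparison theorem of Ginzburg and Schedler for that
complex. Our map $\Psi$, with its intertwining property, is not new: as
we recall it, it is the noncommutative Hochschild--Kostant--Rosenberg
map of \cite{NT,Ts}. (We have not checked this attribution against
those texts.) What we believe to be new is Lemma \ref{key} and its use,
together with the map $\Phi$, to invert $\Psi$ directly.

\subsection{Layout of the paper}
The operators are defined in \S\ref{s:forms}, and the results are
stated in \S\ref{s:results}. All proofs are in \S\ref{s:proofs}. They
use only the definitions and the relations $\sd^2=\hb^2=0$.

\section{Noncommutative differential forms}\label{s:forms}

\subsection{The standard operators}
Let $\Om=\bigoplus_{n\ge0}\Om^n$ be the DG algebra of noncommutative
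forms on $A$; see \cite[\S1]{CQ1} or \cite[\S2.6]{L}. Thus
$\Om^n=A\otimes(A/\kk1)^{\otimes n}$ is spanned by the forms
\begin{equation}\label{omega}
\omega=a_0\,\sd a_1\cdots\sd a_n,\qquad a_0,\dots,a_n\in A,
\end{equation}
and $\sd\omega=\sd a_0\,\sd a_1\cdots\sd a_n$. For $\alpha\in\Om^{n-1}$
and $a\in A$, put
\begin{equation}\label{bk}
\hb(\alpha\,\sd a)=(-1)^{n-1}[\alpha,a],\qquad
\ka(\alpha\,\sd a)=(-1)^{n-1}\,\sd a\,\alpha .
\end{equation}
On $\Om^0$, put $\hb=0$ and $\ka=1$. Then $(\Om,\hb)$ is the normalized
Hochschild complex of $A$. In particular $\hb^2=0$, and the homology of
$\hb$ is $H_\bullet(A,A)$. The Connes differential is
\begin{equation}\label{B}
\cB\omega=\sum_{i=0}^n(-1)^{ni}\,
\sd a_i\cdots\sd a_n\,\sd a_0\cdots\sd a_{i-1}.
\end{equation}
We abbreviate
\[
\qn n=1+\ka+\dots+\ka^{n-1},\qquad \qn n!=\qn1\qn2\cdots\qn n,
\]
with $\qn0=0$ and $\qn0!=1$.

\subsection{The contraction}
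For $\omega$ as in \eqref{omega} and $1\le i\le n$, let
\[
\beta_i=\sd a_{i+1}\cdots\sd a_n\,a_0\,\sd a_1\cdots\sd a_{i-1}.
\]
The reduced contraction of $\omega$ with a double derivation
$\Theta=\Theta'\otimes\Theta'':A\to A\otimes A$ is defined to be
$\sum_i(-1)^{(i-1)(n-1)}\Theta''(a_i)\,\beta_i\,\Theta'(a_i)$. For
$\Delta(a)=a\otimes1-1\otimes a$ this reads
\begin{equation}\label{iota}
\ii\omega=\sum_{i=1}^n(-1)^{(i-1)(n-1)}[\beta_i,a_i],
\end{equation}
which is the operator displayed in \cite[\S3.5]{GS1}. The opposite sign
convention for $\Delta$ changes the sign of $\ii$, and this is undone
in what follows by the substitution $t\mapsto-t$.

\section{Cyclic and Hochschild homology}\label{s:results}

\subsection{Periodic cyclic homology}
The operators above all descend to the reduced forms $\bom=\Om/\kk1$.
Let $t$ be a variable of degree $2$, and set
\begin{equation}\label{C}
C=\bom\,\hat\otimes\,\kk[t,t^{-1}]=\bigoplus_{m\in\Z}C^m,
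\qquad C^m=\prod_{i\in\Z}t^i\,\bom^{m-2i}.
\end{equation}
Any homogeneous operator on $\bom$ acts on $C$ term by term and
commutes with $t$. Both $\cB+t\,\hb$ and $\sd+t\,\ii$ have degree $1$,
and we check in \S\ref{ss:karoubi} that they square to zero. The
complex $(C,\cB+t\,\hb)$ is the reduced periodic cyclic complex of $A$
with its degrees inverted; see \cite[\S5.1]{L}. So the reduced periodic
cyclic homology is $HP_{-m}(A)=H^m(C,\cB+t\,\hb)$.

Define two degree preserving operators by
\begin{equation}\label{maps}
\Phi|_{\Om^n}=\qn n!,\qquad\qquad
\Psi|_{\Om^n}=\frac{\qn{n+1}}{(n+1)!}.
\end{equation}
The following result, proved in \S\ref{ss:main}, contains
\cite[Theorem 4.3.2]{GS1}.

\begin{thm}\label{main}
The operators $\Phi$ and $\Psi$ are morphisms of complexes
\[
\Phi:(C,\ \sd+t\,\ii)\to(C,\ \cB+t\,\hb),\qquad
\Psi:(C,\ \cB+t\,\hb)\to(C,\ \sd+t\,\ii),
\]
and they induce mutually inverse maps on homology. Hence there is a
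$\kk[t,t^{-1}]$-linear isomorphism, natural in $A$,
\[
H^\bullet\big(\bom\,\hat\otimes\,\kk[t,t^{-1}],\ \sd+t\,\ii\big)
\ \cong\ HP_{-\bullet}(A).
\]
The same holds for unreduced periodic cyclic homology, with $\Om$ in
place of $\bom$.
\end{thm}

\begin{rem}
Since $\Phi$ and $\Psi$ preserve the degree of forms, the isomorphism
respects the Hodge filtration described in \cite[\S4.3]{GS1}. Since
$\kk$ is any commutative $\Q$-algebra, the theorem includes the version
over a central base ring that is used in \cite[\S4.4]{GS1} to construct
the Gauss--Manin connection.
\end{rem}

\subsection{Hochschild homology}
Let $\DR=\Om/[\Om,\Om]$ be the quotient by graded commutators. In
\S\ref{ss:hoch} we also recover \cite[Theorem 4.1.1]{GS1}.

\begin{thm}\label{hoch}
The operator $\ii$ factors through $\DR$, and the projection
$\Om\to\DR$ induces isomorphisms
$H_n(A,A)\cong\Ker(\ii:\DR^n\to\Om^{n-1})$ for all $n\ge0$.
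\end{thm}

\section{Proofs}\label{s:proofs}

\subsection{Identities for the Karoubi operator}\label{ss:karoubi}

\begin{lem}\label{ident}
The following identities hold on $\Om^n$.
\begin{enumerate}
\item[(i)] $\hb\sd+\sd\hb=1-\ka$. In particular, $\ka$ commutes with
$\hb$ and with $\sd$.
\item[(ii)] $\ii=\qn n\,\hb$ and $\cB=\qn{n+1}\,\sd$. In particular,
$\hb\ii=\ii\hb=0$ and $\sd\cB=\cB\sd=0$.
\item[(iii)] $\ka^n-1=\hb\ka^n\sd$.
\item[(iv)] $\ka\ii=\ii\ka=\ii$ and $\ka\cB=\cB\ka=\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both sides vanish on $\Om^0$. For $\alpha\in\Om^{n-1}$, the Leibniz
rule gives
\[
(\hb\sd+\sd\hb)(\alpha\,\sd a)
=(-1)^n[\sd\alpha,a]+(-1)^{n-1}\sd[\alpha,a]
=\alpha\,\sd a-(-1)^{n-1}\sd a\,\alpha .
\]
The commutation relations follow because $\hb^2=\sd^2=0$.

(ii) Take $\omega$ as in \eqref{omega}. Iterating \eqref{bk} gives, for
$0\le j\le n$,
\begin{align}
\ka^j\omega&=(-1)^{j(n-1)}\,
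\sd a_{n-j+1}\cdots\sd a_n\,a_0\,\sd a_1\cdots\sd a_{n-j},\label{rot1}\\
\ka^j\sd\omega&=(-1)^{jn}\,
\sd a_{n-j+1}\cdots\sd a_n\,\sd a_0\cdots\sd a_{n-j}.\label{rot2}
\end{align}
By \eqref{rot1}, we have
$\hb\ka^{n-i}\omega=(-1)^{(n-i+1)(n-1)}[\beta_i,a_i]$ for
$1\le i\le n$. This is the $i$-th summand of \eqref{iota}, because
$n(n-1)$ is even. Likewise, \eqref{rot2} is the summand of \eqref{B}
with $i\equiv-j\pmod{n+1}$. Now sum over $i$ and over $j$,
respectively.

(iii) The case $j=n$ of \eqref{rot2} and \eqref{rot1} gives
$\hb\ka^n\sd\omega=[\sd a_1\cdots\sd a_n,\,a_0]=\ka^n\omega-\omega$.

(iv) By (i) and (ii), $\ka$ commutes with $\ii$ and $\cB$. Using (iii)
in degrees $n$ and $n+1$, we get
\[
(\ka-1)\ii=\hb(\ka^n-1)=\hb^2\ka^n\sd=0,\qquad
(\ka-1)\cB=(\ka^{n+1}-1)\sd=\hb\ka^{n+1}\sd^2=0.\qedhere
\]
\end{proof}

The lemma shows that the two differentials on $C$ square to zero.
Indeed, $\ii^2=\cB^2=0$ by (ii). On $\Om^n$, both $\sd\ii+\ii\sd$ and
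$\cB\hb+\hb\cB$ are equal to
\[
\qn n\,\sd\hb+\qn{n+1}\,\hb\sd=\qn n(1-\ka)+\ka^n\hb\sd
=1-\ka^n+\hb\ka^n\sd=0 .
\]

\subsection{Proof of Theorem \ref{main}}\label{ss:main}
The argument is the same for $\bom$ and for $\Om$.

\begin{lem}\label{key}
Let $p_0,p_1,\ldots\in\Q[z]$ satisfy $p_n(1)=1$, and let $Q$ act on
$n$-forms by $p_n(\ka)$. Let $D$ be either $\sd+t\,\ii$ or
$\cB+t\,\hb$. If $x\in C$ and $Dx=0$, then $x-Qx\in D(C)$.
\end{lem}

\begin{proof}
Write $1-p_n=(1-z)g_n$, and let $G$ act on $n$-forms by $g_n(\ka)$.
Then
\[
x-Qx=(1-\ka)Gx=\hb\sd\,Gx+\sd\hb\,Gx .
\]
The operator $G$ need not commute with $\hb$ or $\sd$. It does commute
with $\hb\sd$ and with $\sd\hb$, since these preserve the degree of
forms and commute with $\ka$.

If $(\sd+t\,\ii)x=0$, then applying $\hb$ gives $\hb\sd x=0$. Hence
$\hb\sd\,Gx=0$, and
\[
x-Qx=\sd\hb\,Gx=(\sd+t\,\ii)(\hb Gx).
\]
If $(\cB+t\,\hb)x=0$, then applying $\sd$ gives $\sd\hb x=0$. Hence
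$\sd\hb\,Gx=0$, and
\[
x-Qx=\hb\sd\,Gx=(\cB+t\,\hb)(t^{-1}\sd Gx).\qedhere
\]
\end{proof}

We now check that $\Phi$ and $\Psi$ are chain maps. On $\Om^n$, Lemma
\ref{ident}(i),(ii) gives
\[
\Phi\,\sd=\qn{n+1}!\;\sd=\cB\,\Phi,\qquad\qquad
\Phi\,\ii=\qn n!\;\hb=\hb\,\Phi .
\]
By Lemma \ref{ident}(iv), multiplying $\cB$ or $\ii$ on either side by
$\qn r$ is the same as multiplying by the integer $r$. So, again on
$\Om^n$,
\[
\Psi\,\cB=\frac{\cB}{(n+1)!}=\sd\,\Psi,\qquad\qquad
\Psi\,\hb=\frac{\ii}{n!}=\ii\,\Psi .
\]
This proves that $\Phi(\sd+t\,\ii)=(\cB+t\,\hb)\Phi$ and
$\Psi(\cB+t\,\hb)=(\sd+t\,\ii)\Psi$.

Finally, $\Phi\Psi=\Psi\Phi$ acts on $n$-forms by $\qn{n+1}!/(n+1)!$,
a polynomial in $\ka$ whose value at $1$ is $1$. By Lemma \ref{key}, it
induces the identity on the homology of both complexes. \qed

\begin{rem}
We obtain the same isomorphism as \cite{GS1}. There it is induced by
the operator equal to $n!\,P$ on $n$-forms, where $P$ is the harmonic
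projection. In each degree $P$ is a polynomial in $\ka$ with value $1$
at $1$; see \cite[\S2]{CQ2}. So Lemma \ref{key} shows that this
operator, like $\Phi$, is inverse to $\Psi$ on homology.
\end{rem}

\subsection{Proof of Theorem \ref{hoch}}\label{ss:hoch}
Since $A$ and $\sd A$ generate the algebra $\Om$, formula \eqref{bk}
gives
\[
[\Om,\Om]=[\Om,A]+[\Om,\sd A]=\hb\Om+(1-\ka)\Om .
\]
This space is killed by $\ii$, by Lemma \ref{ident}(ii),(iv). As
$\ii=\qn n\hb$ also kills Hochschild cycles, the projection induces a
map $H_n(A,A)\to\Ker(\ii:\DR^n\to\Om^{n-1})$. For $n=0$ both sides are
$A/[A,A]$.

For $n\ge1$, the operator $\frac1n\qn n$ induces a map in the opposite
direction. Indeed, it takes $\Ker\ii$ into $\Ker\hb$ by Lemma
\ref{ident}(ii), and it takes $\hb\Om^{n+1}+(1-\ka)\Om^n$ into
$\hb\Om^{n+1}$ by Lemma \ref{ident}(i),(iii). Both composites are
induced by $\frac1n\qn n$. They are identities, because $\ka$ acts
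trivially on $\DR^n$ and, by Lemma \ref{ident}(i), on $H_n(A,A)$. \qed

\end{document}
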